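\documentclass{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,booktabs,float}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\binstretching}{\textsc{Online Bin Stretching}}
\newcommand{\algo}{\textsc{Algorithm}}
\newcommand{\adv}{\textsc{Adversary}}
\newcommand{\BSG}{\mathrm{BSG}}
\newcommand{\OI}{\mathtt{OnlineInfeasible}}
\newcommand{\Lo}{\mathit{Lo}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pk}[2]{\langle #1 \mid #2 \rangle}

\title{Proving Lower Bounds for the\\ Online Bin Stretching Problem by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \binstretching, items arrive one at a time and must be assigned to $m$
bins, with the promise that they fit into $m$ bins of a known size. The known
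lower bounds above $4/3$ were found by computer. B\"ohm and Simon obtained
$19/14$ for 6, 7 and 8 bins and $112/82$ for 3 bins, and certified their
strategy trees in Coq.

We replace two of these trees, with 3.8 million and 231 million nodes, by
proofs of about a page each. They give $19/14$ for 6 bins and the stronger
bound $15/11$ for 7 bins. The same method gives, in a few lines, a new lower
bound of $7/5$ for every $m\ge 32$. We also shorten the proof of the soundness
theorem behind the certification. We do not recover the bounds for 3 and 8
bins.
\end{abstract}

\section{Introduction}

\binstretching\ is a semi-online packing problem due to Azar and
Regev~\cite{AR}. An algorithm receives a sequence of items and must put each
one into one of $m$ bins before seeing the next. It knows that the whole
sequence fits into $m$ bins of size $g$. Its \emph{stretching factor} is the
largest load that it can be forced to create, divided by $g$.

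\paragraph{Lower bounds for \binstretching.}
A short argument gives the lower bound $4/3$, for two bins~\cite{KKST} and for
any larger number~\cite{AR}. Later improvements come from minimax search.
Gabay, Brauner and Kotov~\cite{GBK} reached $19/14$ for 3 and 4 bins. B\"ohm,
Sgall, van Stee and Vesel\'y~\cite{BSSV} reached $45/33$ for 3 bins and
$19/14$ for 4 and 5 bins. B\"ohm and Simon~\cite{BS} then proved $112/82$ for
3 bins and $19/14$ for 6, 7 and 8 bins. A faster search by Lhomme, Romane,
Catusse and Brauner~\cite{LRCB} raised the last three bounds to $15/11$. For
$m\ge9$ we know of no earlier lower bound above $4/3$. For very large $m$,
there is an algorithm with stretching factor $139/93<1.495$~\cite{BLSSS}.

\paragraph{Certificates and proofs by hand.}
The trees of~\cite{BS} are far too large to read. They were checked in Coq,
and Theorem~1 of that paper shows that the predicate established by Coq yields
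a winning strategy. We reprove that theorem in full, by a shorter induction.
Our main contribution is to remove the search, the trees and the checker
altogether for 6 and 7 bins; see Table~\ref{tbl:results}. \emph{This is a
partial replacement of the results of~\cite{BS}: their bounds for $m=3$ and
$m=8$ are not proved here.}

\begin{table}[H]
\centering
\begin{tabular}{lccccc}\toprule
Number of bins & 3 & 6 & 7 & 8 & $\ge32$\\ \midrule
Bound in~\cite{BS} & $112/82$ & $19/14$ & $19/14$ & $19/14$ & --\\
Nodes in its tree & 186k & 3.8M & 231M & 2.5G & --\\
Nodes after compression & 37k & 7k & 61k & 598k & --\\
Proved here by hand & -- & $19/14$ & $15/11$ & -- & $7/5$\\ \bottomrule
\end{tabular}
\caption{The computed bounds of~\cite{BS} and the bounds of this paper.}
\label{tbl:results}
\end{table}

Our approach is to read each offline packing of the current items as an
inequality on the online loads. Two or three such inequalities usually leave
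the algorithm at most one move, so the strategy hardly branches.

The threats behind these inequalities are not new. Lemma~\ref{lem:large}
extends the last step of the $4/3$ argument and is a form of the \emph{large
item heuristic} of~\cite{BS}. Similar inequalities serve as invariants of the
algorithm in~\cite{BLSSS}. Lemma~\ref{lem:one} is a relative of the
\emph{five/nine heuristic} of~\cite{BS}. What we add are the strategies that
combine them.

Section~\ref{sec:game} sets up the game, Section~\ref{sec:bounds} proves the
lower bounds, and Section~\ref{sec:cert} treats the soundness theorem.

\section{Bin stretching as a two-player game}\label{sec:game}

We use the game formulation of~\cite{GBK,BS}.

\begin{definition}
In each round of $\BSG(m,t,g)$, \adv\ sends an item of positive integer size
and \algo\ puts it into one of $m$ bins. \adv\ wins if some bin reaches load
at least $t$ while the items sent so far can be packed into $m$ bins of size
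$g$.
\end{definition}

A winning strategy for \adv\ shows that no deterministic online algorithm for
$m$ bins has a stretching factor below $t/g$.

\subsection{Notation}

\paragraph{Loads.}
Put $\alpha=t-g$. All games in Section~\ref{sec:bounds} satisfy
$g/3\le\alpha\le g/2$. Let $N(x)$ be the number of bins of \algo\ whose
current load is at least $x$. Exponents denote repetition, so $(8,3^2,0)$ means
$(8,3,3,0)$. The loads \emph{dominate} a vector if, in some order, they are at
least as large in every coordinate.

\paragraph{Packings.}
We write an offline packing as $\pk{F}{S}$. The bins listed in $F$ are called
\emph{closed} and have load at most $g$. All other bins are called
\emph{slots} and have load at most $g/2$. The nonempty slots are listed in
$S$. Parentheses enclose the contents of one bin, and an item without
parentheses is alone in its bin. For example, $\pk{(4,4,3)}{3^3,(1^3)^2}$ has
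one closed bin, three slots holding a 3, and two slots holding three 1's each.
A packing remains usable if an item is deleted or replaced by items of no
larger total size.

\section{Lower bounds without computer search}\label{sec:bounds}

\begin{theorem}\label{thm:main}
\adv\ has a winning strategy in each of the following games:
\begin{enumerate}
\item $\BSG(m,7,5)$, whenever $\lfloor m/4\rfloor>\lceil m/5\rceil$, and in
particular for all $m\ge32$;
\item $\BSG(7,15,11)$;
\item $\BSG(6,19,14)$.
\end{enumerate}
\end{theorem}

\subsection{From packings to inequalities}

\begin{lemma}\label{lem:large}
Suppose that the current items have a packing with $k\le m-2$ closed bins and
slots of loads $h_1\ge h_2\ge\dots\ge h_{m-k}$. Let $E$ be the number of bins
of \algo\ with load less than $h_1+h_2-(g-\alpha)$. Then \adv\ can win unless
\[ N(\alpha+h_1)\le k+E. \]
\end{lemma}

\begin{proof}
\adv\ sends the $m-k$ items $g-h_i$, which fill the slots. If all loads stay
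below $t$, then a bin counted by $N(\alpha+h_1)$ receives none of these items,
only a bin counted by $E$ can receive two, and no bin receives three. Hence
$m-k\le m-N(\alpha+h_1)+E$.
\end{proof}

From now on we assume that all loads stay below $t$ and that every inequality
given by Lemma~\ref{lem:large} holds, since otherwise \adv\ wins. To prove
Theorem~\ref{thm:main}, it suffices to reach a contradiction. We justify each
inequality by displaying its packing.

\begin{lemma}\label{lem:one}
Suppose that the current items fit into $m-1$ bins of size $g-2\alpha$, and
that together with one item of size $\alpha$ they fit into $k+1\le m-2$ bins
of size $g$. Then \adv\ can win unless $N(\alpha)\le k$.
\end{lemma}

\begin{proof}
\adv\ sends an item of size $\alpha$. Giving it a slot of its own, we get
$N(2\alpha)=0$ from Lemma~\ref{lem:large}. So the item goes to a bin of load
below $\alpha$, and $N(\alpha)$ grows by one. By the second packing,
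$N(\alpha)\le k+1$ afterwards.
\end{proof}

\subsection{Many bins}

Here $g=5$ and $\alpha=2$. \adv\ first sends $1^m$. The packing $\pk{}{1^m}$
gives $N(3)=0$, and packing five items to a bin gives
$N(2)\le\lceil m/5\rceil$. Thus \algo\ has $d\le\lceil m/5\rceil$ bins of load
2, and exactly $d$ empty bins.

Let $q=\lfloor m/4\rfloor$. \adv\ now sends $2q$ items of size 2. Let $E$ be
the number of bins that are still empty. The packing
$\pk{(2,2,1)^q}{1^{m-q}}$ gives $N(3)\le q$. The items also fit into
$2q+\lceil m/2\rceil\le m$ slots of load at most 2, which gives $N(4)\le E$.

Award each bin one point if its load is at least 3, one more if its load is at
least 4, and one if it was empty before the 2's and is no longer empty. Every
bin has at least as many points as it has 2's. Indeed, a bin that was nonempty
takes at most two 2's, and has at least one point after the first and two after
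the second. A bin that was empty takes at most three, and has one point after
the first and three after the second. Therefore
\[ 2q\le N(3)+N(4)+(d-E)\le q+d. \]
This gives $\lfloor m/4\rfloor\le\lceil m/5\rceil$, a contradiction. Finally,
for $m\ge32$ we have
$\lfloor m/4\rfloor\ge(m-3)/4>(m+4)/5\ge\lceil m/5\rceil$. \qed

\medskip
In the two remaining proofs, Lemma~\ref{lem:large} is always used with $E=0$.
That is, $h_1+h_2$ never exceeds $g-\alpha$ plus the smallest load of \algo.

\subsection{Seven bins}

Here $g=11$, $\alpha=4$ and $g-\alpha=7$. \adv\ sends $1^6$. By
Lemma~\ref{lem:one} with $k=0$, all loads are at most 3.

\paragraph{Case 1: at least two bins have load at least 2.}
Let $W$ be the sum of $\lfloor\ell/2\rfloor$ over the seven loads $\ell$.
\adv\ sends $2^6$ and then a 4, so that $W\ge10$. We have
\begin{align*}
N(8)&=0 && \pk{}{4,(2,1)^6},\\
N(6)&\le1 && \pk{(4,2^3,1)}{2^3,(1,1)^2,1},\\
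N(4)&\le2 && \pk{(4,2^3,1),(2^3,1^5)}{}.
\end{align*}
As $W=N(2)+N(4)+N(6)$, every load is at least 2. \adv\ sends a 2 and a 4, so
that $W\ge13$. Now
\begin{align*}
N(8)&=0 && \pk{}{4,4,(2,2)^3,(2,1,1),(1^4)},\\
N(6)&\le2 && \pk{(4,2^3,1)^2}{2,(1,1)^2},\\
N(4)&\le3 && \pk{(4,2^3,1)^2,(2,1^4)}{}.
\end{align*}
Hence $W\le7+3+2=12$, a contradiction.

\paragraph{Case 2: at most one bin has load at least 2.}
Then at most three bins are empty, with equality only for the loads
$(3,1^3,0^3)$. \adv\ sends $3^4$. The packing $\pk{}{3^4,(1^3)^2}$ gives
$N(7)=0$. With the two bins $(4,3,3,1)$ and $(3,3,1^5)$, Lemma~\ref{lem:one}
gives $N(4)\le1$. So at most one of the 3's goes to a nonempty bin, and the
loads become $(4,3^4,1^2)$ or $(6,3^3,1^3)$.

\adv\ sends two 4's. Then
\begin{align*}
N(8)&=0 && \pk{}{4,4,(3,1)^4,(1,1)},\\
N(7)&\le1 && \pk{(4,4,3)}{3^3,(1^3)^2},\\
N(5)&\le2 && \pk{(4,3,3,1)^2}{1^4}.
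\end{align*}
By the first two lines, the 4's go to distinct bins of load 1 or 3, not both of
load 3. The third line then excludes a bin of load 6. We are in row A or row B
of Table~\ref{tbl:seven}.

In each row, \adv\ sends the indicated item. Every placement of it reaches load
$t$, violates a listed inequality, or leads to a row named in the last column.
A dash means that no placement remains, which is the desired contradiction.
\qed

\begin{table}[H]
\centering\small
\begin{tabular}{clcllc}\toprule
Row & Loads & Item & Inequality & Packing & Next\\ \midrule
A & $(5,5,4,3^4)$ & 5 & $N(4)\le3$ & $\pk{(4,3,3,1)^2,(5,1^4)}{}$ & --\\
 & & & $N(9)=0$ & $\pk{}{5,(4,1)^2,(3,1)^4}$\\ \addlinespace
B & $(7,5,4,3^3,1)$ & 3 & $N(4)\le3$ & $\pk{(4,3,3,1)^2,(3,1^4)}{}$ & C\\
 & & & $N(7)\le1$ & $\pk{(4,4,3)}{3^4,(1^3)^2}$\\ \addlinespace
C & $(10,5,4,3^3,1)$ & 5 & $N(8)\le1$ & $\pk{(5,3,3)}{4,4,(3,1)^3,(1^3)}$ & D\\
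\addlinespace
D & $(10,6,5,4,3^3)$ & 5 & $N(4)\le4$ & $\pk{(5,3,3)^2,(4,4,3),(1^6)}{}$ & --\\
 & & & $N(9)\le1$ & $\pk{(5,3,3)}{5,(4,1)^2,(3,1,1)^2,3}$\\ \bottomrule
\end{tabular}
\caption{The end of the game for seven bins. Rows A and B start with the items
$1^6,3^4,4^2$.}
\label{tbl:seven}
\end{table}

\subsection{Six bins}

Here $g=14$, $\alpha=5$ and $g-\alpha=9$. \adv\ sends 1's until some bin has
load 3, or four bins are nonempty, or six items have been sent. If the nonzero
loads are then $(3,1,1)$, \adv\ also sends a 2. By Lemma~\ref{lem:one} with
$k=0$, this item does not go to the bin of load 3. There are three outcomes:
\begin{enumerate}
\item[(a)] exactly four bins are nonempty, and all loads are at most 3;
\item[(b)] the nonzero loads are $(3)$, $(3,1)$ or $(3,3,1)$;
\item[(c)] the nonzero loads are $(3,2)$, $(3,2,1)$ or $(2,2,2)$, and only 1's
were sent.
\end{enumerate}

\paragraph{Outcome (a).}
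For the purpose of packing, we may take the items to be $1^5,2$. \adv\ sends
$4^4$. The packing $\pk{}{4^4,(1^4),(2,1)}$ gives $N(9)=0$, so every 4 put into
a nonempty bin increases $N(5)$. At least two of the 4's are placed in this
way.

\adv\ sends a 5. The packing $\pk{(4^3,1,1),(5,4,2,1^3)}{}$ gives $N(5)\le2$.
Hence the other two 4's went to the two empty bins, and the 5 goes to a bin of
load at least 5. But no bin is empty, so $\pk{}{5,(4,1)^4,(2,1)}$ gives
$N(10)=0$, a contradiction.

\paragraph{Outcomes (b) and (c).}
Call the contents of a bin of load 2 or 3 a \emph{block}. Each further item is
a block of its own. In (b), \adv\ sends 3's until there are six blocks of size
3, and then sends a 5. In (c), \adv\ sends $3^6$.

For the purpose of packing, we may group $2,1$ into a 3 and $3,1,1$ into a 5.
Just after the last 3, the packing $\pk{}{(3,1)^6}$ gives $N(9)=0$. At the end,
we may take the items to be $\I=\{1^4,3^5,5\}$ in both cases, and we have
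\begin{align*}
N(10)&=0 && \pk{}{5,(3,1)^4,3},\\
N(8)&\le1 && \pk{(5,3^3)}{3,3,(1,1)^2},\\
N(5)&\le2 && \pk{(5,3^3),(3,3,1^4)}{}.
\end{align*}
Blocks of size 2 lie in distinct bins. So at most two bins hold more than one
block. At most one bin holds more than two blocks, and its blocks are then
$2,3,3$. Using $N(5)\le2$ once more, we are left with the following
possibilities.
\begin{center}
\begin{tabular}{ll}\toprule
Blocks & The loads dominate one of\\ \midrule
$3^6,5$ & $(8,6,3^3,0)$,\quad $(8,3^5)$,\quad $(6,5,3^4)$\\
$2,3^7$ & $(8,6,3^3,0)$,\quad $(8,3^5)$,\quad $(6,5,3^4)$,\quad $(6,6,2^4)$\\
$2^3,3^6$ & $(8,5,2^4)$\\ \bottomrule
\end{tabular}
\end{center}
These are rows A, F, G, H and J of Table~\ref{tbl:six}. It is read like
Table~\ref{tbl:seven}, except that the loads need only dominate the listed
vector. This is enough, because larger loads can only increase $N$ and decrease
$E$. Every path through the table ends in a contradiction, which completes the
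proof of Theorem~\ref{thm:main}. \qed

\begin{table}[H]
\centering\small
\begin{tabular}{clcllc}\toprule
Row & Loads & Item & Inequality & Packing & Next\\ \midrule
A & $(8,6,3^3,0)$ & 4 & $N(5)\le2$ & $\pk{(5,3^3),(4,3,3,1^4)}{}$ & B, D\\
 & & & $N(8)\le1$ & $\pk{(5,4,3,1,1)}{3^4,(1,1)}$\\ \addlinespace
B & $(12,6,3^3,0)$ & 7 & $N(10)\le1$ & $\pk{(7,4,3)}{5,(3,1)^4}$ & C\\
\addlinespace
C & $(12,7,6,3^3)$ & 7 & $N(5)\le3$ & $\pk{(7,7),(5,3^3),(4,3,3,1^4)}{}$ & --\\
 & & & $N(11)\le1$ & $\pk{(7,7)}{(5,1),(4,1,1),(3,3)^2,(3,1)}$\\ \addlinespace
D & $(8,6,3^4)$ & 3 & $N(6)\le2$ & $\pk{(5,3^3),(4,3^3)}{1^4}$ & E\\
 & & & $N(11)=0$ & $\pk{}{(5,1),(4,1,1),(3,3)^3,1}$\\ \addlinespace
E & $(9,8,3^4)$ & 5 & $N(8)\le2$ & $\pk{(5,5,4),(3^4,1,1)}{3,3,(1,1)}$ & --\\
 & & & $N(11)=0$ & $\pk{}{(5,1)^2,(4,1,1),(3,3)^3}$\\ \addlinespace
F & $(8,3^5)$ & 4 & $N(11)=0$ & $\pk{}{(3,3),5,(4,1),(3,1)^3}$ & D\\
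\addlinespace
G & $(8,5,2^4)$ & 4 & \multicolumn{2}{l}{the three inequalities of rows A and F}
 & --\\ \addlinespace
H & $(6,6,2^4)$ & 5 & $N(6)\le2$ & $\pk{(5,3^3),(5,3,3,1^3)}{1}$ & --\\
 & & & $N(11)=0$ & $\pk{}{(3,3),5,5,(3,1,1)^2,3}$\\ \addlinespace
J & $(6,5,3^4)$ & 6 & $N(11)=0$ & $\pk{}{6,(5,1),(3,3)^2,(3,1^3)}$ & K\\
\addlinespace
K & $(9,6,5,3^3)$ & 6 & $N(5)\le3$ & $\pk{(6,6),(5,3^3),(3,3,1^4)}{}$ & --\\
 & & & $N(11)=0$ & $\pk{}{6,6,(5,1),(3,3)^2,(3,1^3)}$\\ \bottomrule
\end{tabular}
\caption{The end of the game for six bins. Rows A, F, G, H and J start with the
items $\I$.}
\label{tbl:six}
\end{table}

\section{Certification}\label{sec:cert}

The bounds for 3 and 8 bins still rest on computation. In~\cite{BS}, Coq
establishes an inductive predicate $\OI(X,\I,\Lo)$. Here $X$ is a natural
number, $\I$ is a list of items, and $\Lo$ is a list of loads in which empty
bins may be omitted. Write $\mathtt{AddToBin}(\Lo,e,b)$ for the loads after
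item $e$ is put into bin $b$, up to renumbering the empty bins. The predicate
is generated by two rules.
\begin{description}
\item[Overflow.] If some load in $\Lo$ is at least $t$ and $\I$ fits into $m$
bins of size $g$, then $\OI(X,\I,\Lo)$ holds for every $X$.
\item[Deadend.] If $\Lo$ has at most $m$ entries and there is an integer $e>0$
such that
\[ \OI(X,\,e::\I,\,\mathtt{AddToBin}(\Lo,e,b))\quad\text{for all } b<m, \]
then $\OI(X+1,\I,\Lo)$ holds.
\end{description}

\begin{theorem}[Theorem 1 of~\cite{BS}]\label{thm:sound}
For all $X$, $\I$ and $\Lo$, if $\OI(X,\I,\Lo)$ holds, then \adv\ can win
$\BSG(m,t,g)$ from the position with items $\I$ and loads $\Lo$.
\end{theorem}

\begin{coro}
If the predicate holds with no items and all loads zero, then every
deterministic online algorithm for $m$ bins has stretching factor at least
$t/g$.
\end{coro}

The original proof uses a reverse induction on the total size of the items and
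two auxiliary facts checked in Coq. An induction on $X$ needs neither fact.

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
If the predicate was obtained by Overflow, as it must be when $X=0$, then \adv\
has already won. Otherwise it was obtained by Deadend, and \adv\ sends the item
$e$ of that rule. Every reply leads to a position that satisfies the predicate
with $X-1$, from which \adv\ wins by induction.
\end{proof}

\end{document}
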